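\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\def\rr{{\mathbb R}}\def\cc{{\mathbb C}}\def\TT{{\mathbb T}}
\def\i{{\rm i}}\def\e{{\rm e}}\def\d{{\rm d}}\def\jj{{\rm j}}\def\p{\partial}
\def\cH{{\mathcal H}}\def\cD{{\mathcal D}}\def\cE{{\mathcal E}}
\def\cP{{\mathcal P}}\def\cV{{\mathcal V}}\def\cN{{\mathcal N}}
\def\cF{{\mathcal F}}\def\cK{{\mathcal K}}
\def\fA{{\mathfrak A}}\def\fM{{\mathfrak M}}\def\fX{{\mathfrak X}}
\def\Wick{{\rm Wick}}\def\Dom{{\rm Dom}\,}\def\HS{{\rm HS}}
\def\lin{{\rm lin}}\def\one{{\bf 1}}\def\coinf{C_0^\infty}
\newcommand{\av}[1]{\left\langle #1\right\rangle}

\begin{document}
\title[Charged $\varphi^4_2$ models on de Sitter black holes]{Relaxation to the Unruh state\\ for charged $\varphi^4_2$ models on de Sitter black holes}
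\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We quantize the non-linear charged Klein-Gordon equation
\[
(\p_t+\p_x\beta+\i V)(\p_t+\beta\p_x+\i V)\phi-\p_x^2\phi+2\mu\phi+4g|\phi|^2\phi=0
\]
on a two-dimensional stationary spacetime with an event horizon and a cosmological horizon, such as the radial part of a de Sitter-Reissner-Nordstr\"om black hole. The interaction has no cutoff, and neither the coupling nor the electrostatic potential is small. The horizons may have different temperatures, and the linear equation may be superradiant or exponentially unstable. We prove that exactly one stationary state is normal across both horizons. Every normal state converges to it in norm, at a uniform exponential rate if it has a finite energy moment. In this state each horizon emits thermal radiation at its own Hawking temperature and chemical potential.
\end{abstract}
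\maketitle

\section{Introduction}
\subsection{Charged Klein-Gordon equations between two horizons}
Our starting point is the linear equation
\begin{equation}\label{KG}
\Box\phi+2\mu(x)\phi=0,\qquad
\Box:=(\p_t+\p_x\beta(x)+\i V(x))(\p_t+\beta(x)\p_x+\i V(x))-\p_x^2,
\end{equation}
for $\phi:\rr\times I\to\cc$. Here $I$ is a bounded open interval and $\beta,V,\mu\in C^\infty(\bar I;\rr)$. This is the Klein-Gordon equation for a metric $g_0(x)(\d t^2-(\d x-\beta\d t)^2)$ and an electrostatic potential $V$, the mass term being included in $\mu$. We assume throughout that there are points $x_-<x_+$ in $I$ such that
\begin{equation}\label{hyp}
\begin{array}{c}
\beta(x_\pm)=\pm1,\qquad \kappa_\pm:=\beta'(x_\pm)>0,\\[1mm]
|\beta|<1\ \hbox{ on }]x_-,x_+[,\qquad |\beta|>1\ \hbox{ on }\bar I\setminus[x_-,x_+].
\end{array}
\end{equation}
The lines $x=x_\pm$ are future Killing horizons with surface gravities $\kappa_\pm$. We set $V_\pm=V(x_\pm)$.

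The main example is the metric $F\d t_*^2-F^{-1}\d r^2$, where
\[
F(r)=1-\frac{2M}{r}+\frac{Q^2}{r^2}-\frac{\Lambda_{\rm c}r^2}{3},\qquad V=\frac{qQ}{r},
\]
and $F>0$ between two simple zeros $0<r_-<r_+$. Let $\beta$ be the affine function of $r$ with $\beta(r_\pm)=\pm1$. Setting $g_0=F/(1-\beta^2)$, $\d x=\d r/g_0$ and $\d t=\d t_*-\beta\d r/F$, one obtains (\ref{KG}) and (\ref{hyp}) after a gauge transformation. De Sitter space in a constant electric field is another example.

In general one cannot base the quantization of (\ref{KG}) on an equilibrium state. If $\kappa_-\neq\kappa_+$, the horizons have different temperatures \cite{KW}. If $V_-\neq V_+$, a wave with frequency between $V_-$ and $V_+$ is a particle at one horizon and an antiparticle at the other. This form of the {\em Klein paradox} is called {\em superradiance}. Besset and H\"afner \cite{BH} showed that it can produce exponentially growing solutions. Their modes are spherically symmetric, and hence solve (\ref{KG}) for a suitable $\mu$.

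What replaces equilibrium is the {\em Unruh state} \cite{U}, which is expected to describe the field at late times whatever its initial state. For linear fields we refer to \cite{FH,Ba} for the Hawking effect, to \cite{DMP,HWZ} for the construction of the state, and to \cite{GMS} for a recent discussion of its universality. Klein and Zahn \cite{KZ} treat the charged field on the de Sitter-Reissner-Nordstr\"om spacetime, assuming that there are no growing or real modes.

\subsection{Non-linear perturbations}
Let $g\in C^\infty(\bar I)$, $g>0$. We study the equation
\begin{equation}\label{NLKG}
\Box\phi+2\mu(x)\phi+4g(x)|\phi|^2\phi=0.
\end{equation}
The covariant $|\phi|^4$ model, without space cutoff, is the case $g={\rm const}\cdot g_0$.

G\'erard \cite{G} developed the spectral and scattering theory of space-cutoff charged $P(\varphi)_2$ models in flat space. There $V$ is small, which excludes the Klein paradox and gives a Hamiltonian with a ground state. On de Sitter space the vacuum of the neutral $P(\varphi)_2$ model was constructed by Euclidean methods \cite{FHN,BJM}, and its attractivity was established order by order in perturbation theory \cite{Ho,MM}. Bouvier and G\'erard \cite{BG} proved the Hawking effect for a toy model of interacting fermions. We know of no earlier non-perturbative construction of the Unruh state for a $P(\varphi)_2$ field.

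In Sect.~\ref{sec2} we associate to (\ref{NLKG}) a semigroup $\alpha_t$, $t\geq0$, of endomorphisms of the von Neumann algebra $\fA(I)$ of time-zero fields in $I$. As $x_\pm$ are interior points of $I$, normality of a state on $\fA(I)$ expresses its regularity across the horizons.

Our main result is Thm.~\ref{main}. It says that for {\em all} $\beta,V,\mu,g$ as above there is a normal state $\omega$ on $\fA(I)$ such that
\[
\lim_{t\to+\infty}\|\rho\circ\alpha_t-\omega\|=0\quad\hbox{for every normal state }\rho.
\]
The convergence holds at a fixed exponential rate for all states with a finite energy moment. In particular $\omega$ is the only stationary normal state, and it is gauge invariant. Thus any quartic coupling stops the superradiant instability, and no phase of the field survives at late times.

The second result, Thm.~\ref{hawking}, is the {\em Hawking effect}. In the state $\omega$ the asymptotic fields coming out of the horizon $x_\pm$ are thermal, with temperature $\kappa_\pm/2\pi$ and chemical potential $V_\pm$. This identifies $\omega$ as the Unruh state.

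The proof combines a Lyapunov estimate with a controllability argument, as for classical oscillators between two heat baths \cite{EPR,RT}. Lyapunov conditions for quantum Markov semigroups were used in \cite{FR}. There are three steps.

In Sect.~\ref{sec3} we show that a large local energy decays. The classical multiplier combines the redshift effect \cite{DR} with Morawetz and virial identities (compare \cite{Z}). The quantized virial identity has no useful sign, and we restore one by an ultraviolet cutoff which depends on the energy.

In Sect.~\ref{sec4} we replace the field beyond the horizons by a vacuum, using a local charge operator as in \cite{G}. This turns $\alpha_t$ into a quantum channel satisfying a Lyapunov inequality.

In Sect.~\ref{sec5} we show that stationary states are faithful between the horizons. Rapidly oscillating classical waves sent in from the horizons act through the non-linearity as arbitrary sources. This adapts the saturation method of Agrachev and Sarychev \cite{AS}.

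The restriction to degree four is used in Prop.~\ref{second} and Lemma~\ref{virial}. We prove neither the Hadamard property of $\omega$ nor the completeness of the asymptotic fields.

\subsection{Notation}
We fix here our conventions and recall two standard tools.

\medskip
{\it Fock space}
\medskip

After rescaling $(t,x)$ we regard $\bar I$ as an arc of $\TT=\rr/2\pi{\mathbb Z}$, and we extend $\beta,V,\mu,g$ smoothly to $\TT$ with $g>0$. The dynamics in $I$ will not depend on this extension. We view $\phi$ as an $\rr^2$-valued field $\varphi$, so that multiplication by $\i$ in (\ref{KG}) becomes the rotation $\jj$ by $\pi/2$. We set
\[
P(x,\lambda)=g(x)|\lambda|^4+\mu(x)|\lambda|^2\ \ (\lambda\in\rr^2),\qquad
D=\p_t+\beta\p_x+\jj V,\qquad c_\pm=\beta\pm1.
\]
Let $\epsilon$ be the Fourier multiplier $\epsilon_k=\max(|k|,m)$, where $m\geq1$ is an auxiliary constant fixed in Prop.~\ref{second}. Let $\cH=\Gamma_{\rm s}(L^2(\TT;\cc^2))$, with vacuum $\Omega$, number operator $N$, and $H_0=\d\Gamma(\epsilon)\geq mN$. We omit the component index of the annihilation operators $a_k$. The space of finite particle vectors with smooth wave functions is denoted by $\cD$. We write $\one_\Lambda$ for the projection on the modes $|k|\leq\Lambda$, and $\varphi_\Lambda=\one_\Lambda\varphi$. For a trace class operator $\rho$ we write $\rho(B)={\rm Tr}\rho B$.

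\medskip
{\it Wick calculus}
\medskip

Smooth Cauchy data $F=(\varphi,\pi)$ are parametrized by
\[
z=z(F)=2^{-1/2}(\epsilon^{1/2}\varphi+\i\epsilon^{-1/2}\pi).
\]
The normally ordered quantization of a polynomial symbol $b(F)$ is a quadratic form $\Wick(b)$ on $\cD$. The Weyl operators $W(F)=\exp(a^*(z(F))-a(z(F)))$ satisfy $W(F)^*\Wick(b)W(F)=\Wick(b(\cdot+F))$. A real quadratic symbol can be written $(z|hz)+{\rm Re}(z|v\bar z)$ with $v$ symmetric. We call $v$ its {\em pair kernel}.

Let $b$ be a monomial in $z,\bar z$ of degree $\leq4$ with kernel $w\in\ell^2$. The $N_\tau$ estimates \cite{GJ2} read
\begin{equation}\label{Ntau}
\|\Wick(b)(N+1)^{-2}\|+\|(N+1)^{-1}\Wick(b)(N+1)^{-1}\|\leq C\|w\|_2
\end{equation}
and, in degree four, for any two indices $i\neq j$,
\begin{equation}\label{Ntau2}
|(\psi|\Wick(b)\psi)|\leq C\|(\epsilon_{k_i}\epsilon_{k_j})^{-1/2}w\|_2\,\|H_0\psi\|\,\|(N+1)\psi\|.
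\end{equation}
The constants are absolute.

If $b_0$ is real and quadratic, Wick's theorem gives, as forms on $\cD$,
\begin{equation}\label{wick}
\i[\Wick(b_0),\Wick(b)]=\Wick(\dot b+b^{\rm c}).
\end{equation}
Here $\dot b$ is the derivative of $b$ along the Hamiltonian flow of $b_0$, and $b^{\rm c}$ is the double contraction with the pair kernel $v$ of $b_0$. If $b$ is quadratic with pair kernel $v'$, then $b^{\rm c}$ is a constant bounded by $C\sum|v_{kl}v'_{kl}|$. If $b=\int p(x,\varphi)\d x$, then $b^{\rm c}=\sum\int c_{ij}(x)(\p_{\lambda_i}\p_{\lambda_j}p)(x,\varphi)\d x$ with $|c_{ij}|\leq C\sum|v_{kl}|(\epsilon_k\epsilon_l)^{-1/2}$. These sums converge whenever we use (\ref{wick}).

\section{Charged $\varphi^4_2$ Hamiltonians}\label{sec2}
This section constructs the dynamics. Its generator is not bounded below, and is controlled by a positive comparison Hamiltonian.

\subsection{Local energy and local charge operators}
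For real $f\in C^\infty(\TT)$ set
\[
w_\pm=\pi\mp\varphi',\qquad e_\pm(f)=\frac14\int f|w_\pm|^2\d x,\qquad
Q(f)=-\Wick\Big(\int f\,\pi\cdot\jj\varphi\,\d x\Big).
\]
$Q(f)$ is the local charge operator of \cite{G}, and part (2) below is the periodic version of \cite[Lemma 3.1]{G}.

\begin{lemma}\label{quad}
\begin{enumerate}
\item The pair kernel of $e_\pm(f)$ is rapidly decreasing. The operator $\Wick(e_\pm(f))$ preserves $\cD$ and is $H_0$-bounded.
\item $\|Q(f)(N+1)^{-1}\|$ is bounded uniformly in $m$.
\item If $M(x)$ is a smooth matrix, the pair kernels of $\int\varphi\cdot M\pi$, $\int\varphi\cdot M\varphi'$ and $\int\varphi\cdot M\varphi$ are bounded operators.
\end{enumerate}
\end{lemma}
\begin{proof}
The pair kernel in (1) is a multiple of $\hat f(k+l)(\epsilon_k\pm k)(\epsilon_l\pm l)(\epsilon_k\epsilon_l)^{-1/2}$, and $|k|+|l|\leq|k+l|+4m$ on its support. The remaining part is $\d\Gamma(h)$, with $h$ of order one. It is $H_0$-bounded because $h\epsilon^{-1}$ and $\epsilon^{-1/2}h\epsilon^{-1/2}$ are bounded.

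Next set
\begin{equation}\label{pq}
f^{[\pm]}=\tfrac12(\epsilon^{1/2}f\epsilon^{-1/2}\pm\epsilon^{-1/2}f\epsilon^{1/2}).
\end{equation}
Since $|\epsilon_k-\epsilon_l|\leq|k-l|$, we have
\[
|f^{[+]}_{kl}|\leq C|\hat f(k-l)|\langle k-l\rangle^{1/2},\qquad
|f^{[-]}_{kl}|\leq C|\hat f(k-l)|\,|k-l|(\epsilon_k\epsilon_l)^{-1/2}.
\]
So $f^{[+]}$ and $\epsilon f^{[-]}$ are bounded and $f^{[-]}$ is Hilbert-Schmidt, uniformly in $m$. Up to constant matrices, $f^{[+]}$ and $f^{[-]}$ are the one-particle operator and the pair kernel of $Q(f)$. This gives (2). Part (3) follows from the boundedness of $\epsilon^{\pm1/2}M\epsilon^{\mp1/2}$.
\end{proof}

\subsection{The comparison Hamiltonian}
For a real polynomial $p(x,\lambda)$ of degree $\leq4$ in $\lambda$, let $|p|_r$ be the largest $L^r(\TT)$ norm of its coefficients. We set
\[
H_I(p)=\int:\!p(x,\varphi(x))\!:\d x,\qquad H_4=H_I(g|\lambda|^4).
\]
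The kernels of $H_I(p)$ satisfy $|w|\leq G(\pm k_1\pm\dots\pm k_d)\prod\epsilon_{k_i}^{-1/2}$ with $\|G\|_2\leq C|p|_2$. For any kernel obeying such a bound,
\begin{equation}\label{tail}
\|w\|_2\leq C\|G\|_2,\qquad \|w\one_{\{\max|k_i|>\Lambda\}}\|_2\leq C\Lambda^{-1/4}\|G\|_2.
\end{equation}
Indeed, if $|k_1|$ is the largest momentum, then $\epsilon_{k_1}^{-1}\leq\epsilon_{k_1}^{-1/2}\prod_{i>1}\epsilon_{k_i}^{-1/6}$, and one sums first over $k_1$.

\begin{lemma}\label{nelson}
$H_0+H_4$ is essentially selfadjoint on $\cD$, and $\frac12H_0+H_4$ is bounded below. For $\psi\in\cD$ and $\delta>0$,
\[
\begin{array}{ll}
\|H_I(p)\psi\|\leq C|p|_\infty\big(\|H_4\psi\|+\|(N+1)^{1/2}\psi\|\big)&\hbox{if }\deg p\leq4,\\[1mm]
\|H_I(p)\psi\|\leq|p|_4\big(\delta\|H_4\psi\|+C_\delta\|(N+1)^{1/2}\psi\|\big)&\hbox{if }\deg p\leq3.
\end{array}
\]
\end{lemma}
\begin{proof}
We use Nelson's argument in $Q$-space \cite[Chap.~V]{Si}. Let $\deg p\leq3$, $|p|_4\leq1$ and $X=\delta H_4\pm H_I(p)$. Let $X_\Lambda$ be obtained by replacing $\varphi$ by $\varphi_\Lambda$. The Wick constants are $O(\log\Lambda)$, so Young's inequality gives $X_\Lambda\geq-C_\delta\log^2\Lambda$ for $\Lambda\geq2$.

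By (\ref{tail}) and hypercontractivity, $\|X-X_\Lambda\|_{L^r}\leq Cr^2\Lambda^{-1/4}$. Hence the event $X<-C_\delta\log^2\Lambda-1$ has probability at most $C\exp(-c\Lambda^{1/8})$. If $X^-$ is the negative part of $X$, it follows that $\exp(t(X^-)^2)$ is integrable for every $t$, uniformly in $p$. By hypercontractivity again, $(X^-)^2\leq N+C_\delta$.

Now $|H_I(p)|$ is bounded by $\delta|H_4|$ plus the negative parts for the two signs. This proves the second inequality. The first is proved in the same way, with $\delta$ large. Finally \cite[Thm.~X.58]{RS} gives the lower bound and essential selfadjointness on $C^\infty(H_0)$, hence on $\cD$ by (\ref{Ntau}).
\end{proof}

The next statement is a version of the second order estimate of Glimm and Jaffe \cite{GJ1}.

\begin{proposition}\label{second}
Fix $m$ large enough, depending only on $g$ and $V$. For a suitable constant $C_*$, the closure $H_1$ of $H_0+Q(V)+H_I(P)+C_*$ on $\cD$ is selfadjoint, $H_1\geq1$, and
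\[
\|H_0\psi\|+\|H_4\psi\|\leq C\|H_1\psi\|,\quad\psi\in\Dom H_1.
\]
In particular $H_1^{-1}$ is compact.
\end{proposition}
\begin{proof}
For $\psi\in\cD$,
\[
(H_0\psi|H_4\psi)=\sum_k\epsilon_k(a_k\psi|H_4a_k\psi)+\sum_k\epsilon_k(a_k\psi|[a_k,H_4]\psi).
\]
As $H_4\geq-\frac12H_0-C$, the first sum is at least $-\frac12\|H_0\psi\|^2-C(\psi|H_0\psi)$. The second consists of quartic monomials with kernels bounded by
\[
C\epsilon_{k_1}|\hat g(\pm k_1\pm\dots\pm k_4)|\prod\epsilon_{k_i}^{-1/2}.
\]
Split these kernels according to the index $j\geq2$ for which $|k_j|$ is largest, and apply (\ref{Ntau2}) with the indices $1,j$. The squared norm of the weighted kernel is at most $C\|g\|_2^2(\sum\epsilon_k^{-4/3})^3$. The second sum is therefore bounded by $C_0\|H_0\psi\|\|(N+1)\psi\|$, with $C_0$ independent of $m$. For $m\geq4C_0$ we obtain
\[
\|H_0\psi\|\leq4\|(H_0+H_4)\psi\|+C\|\psi\|.
\]
Relative to $H_0+H_4$, the operator $Q(V)$ now has bound $O(1/m)$, and $H_I(\mu|\lambda|^2)$ has bound zero. The Kato-Rellich theorem completes the proof.
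\end{proof}

\begin{remark}
Changing $m$ changes $\epsilon$ by a finite rank operator and gives a unitarily equivalent representation. The resulting change of Wick ordering only modifies $\mu$ and an additive constant. The same is true if one Wick orders with a Hadamard parametrix. Since $\mu$ is arbitrary, these choices are all covered.
\end{remark}

\subsection{The dynamics}
The Hamiltonian of (\ref{NLKG}), for $\pi=D\varphi$, is
\[
H=H_\lin+H_I(P),\qquad H_\lin=\Wick(e_+(c_+)-e_-(c_-))+Q(V).
\]
By a {\em perturbation} we mean a real polynomial $q(t,x,\lambda)$ of degree $\leq3$ in $\lambda$ with smooth coefficients. We set $H_q(t)=H+H_I(q(t))$. For a smooth $\rr^2$-valued function $u(t,x)$ we set $W_u(t)=W((u(t),Du(t)))$ and
\begin{equation}\label{qu}
q^u(\lambda)=(P+q)(\lambda+u)-P(\lambda)+\Box u\cdot(\lambda+u/2).
\end{equation}
This is again a perturbation.

\begin{proposition}\label{dyn}
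$H_q(t)$ is essentially selfadjoint on $\cD$. It generates a unique unitary propagator $U_q(t,s)$ which preserves $\Dom H_1$ and is strongly continuous on this space. For $s\leq t$ and $\psi\in\Dom H_1$,
\begin{gather}
\|(U_{q'}(t,s)-U_q(t,s))\psi\|\leq\int_s^t\|H_I(q'(t')-q(t'))U_q(t',s)\psi\|\d t',\label{duh}\\
U_{q^u}(t,s)=W_u(t)^*U_q(t,s)W_u(s).\label{conj}
\end{gather}
\end{proposition}
\begin{proof}
Work on a compact time interval. By Lemma~\ref{nelson}, $S(t)=H_1+H_I(q(t))+C$ is selfadjoint on $\Dom H_1$, and $S(t)\geq1$ for $C$ large. Up to a constant, $H_q(t)-S(t)$ is the quantization of $-\int\beta\pi\cdot\varphi'$ plus a quadratic form in finitely many modes of $\varphi$.

Along the flow of $-\int\beta\pi\cdot\varphi'$, the derivatives of $e_\pm(1)$, $\int V\pi\cdot\jj\varphi$ and $\int p(x,\varphi)$ are respectively
\[
-e_\pm(\beta'),\qquad\int\beta V'\pi\cdot\jj\varphi,\qquad\int(\p_x(\beta p))(x,\varphi).
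\]
By (\ref{wick}), Lemmas~\ref{quad}, \ref{nelson} and Prop.~\ref{second}, the form $\i[H_q(t),S(t)]$ is thus given by a symmetric $S(t)$-bounded operator, continuous in $t$. Such an operator is also form bounded. Nelson's commutator theorem \cite[Thm.~X.37]{RS} gives essential selfadjointness.

It also follows that $S(t)H_q(t)S(t)^{-1}=H_q(t)+B(t)$, with $B(t)$ bounded and continuous, while $S(t)$ and $H_q(t)$ are $C^1$ as maps $\Dom H_1\to\cH$. These are the hypotheses of Kato's theorem \cite[Thms.~5.3.1, 5.4.6]{Pa}. It yields $U_q$, as the strong limit of time-ordered products of the groups generated by the $H_q(t)$.

Inequality (\ref{duh}) is Duhamel's formula. The operators $W_u(t)$ preserve $C^\infty(H_0)$, and conjugating $H_1$ by them adds $H_1$-bounded terms, so they preserve $\Dom H_1$. The Weyl relations give
\[
W_u^*H_\lin W_u-\i W_u^*\p_tW_u=H_\lin+H_I(\Box u\cdot(\lambda+u/2)).
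\]
Hence both sides of (\ref{conj}) solve the same Schr\"odinger equation.
\end{proof}

We write $U(t)=\e^{-\i tH}$ and $\alpha_t(B)=U(t)^*BU(t)$.

\subsection{Local algebras}
For $J\subset\TT$ open, let $\fA(J)$ be the von Neumann algebra generated by the $W(F)$ with $F$ supported in $J$. If $J=]a,b[$ and $[x_-,x_+]\subset J\subset I$, let $J_t=]a_t,b_t[$, where
\[
\dot a_t=-c_+(a_t),\quad \dot b_t=-c_-(b_t),\quad a_0=a,\quad b_0=b.
\]
By (\ref{hyp}), $J_t$ decreases to $[x_-,x_+]$ as $t\to+\infty$. We set
\[
\fM=\bigcap_{t\geq0}\fA(I_t).
\]
This algebra commutes with all Weyl operators supported outside $[x_-,x_+]$.

\begin{proposition}\label{caus}
For $s\leq t$, the map $B\mapsto U_q(t,s)^*BU_q(t,s)$ sends $\fA(J)$ into $\fA(J_{t-s})$, hence $\fM$ into $\fM$. Its restriction to $\fA(J)$ depends only on the values of $\beta,V,P,q$ for $x\in J$.
\end{proposition}
\begin{proof}
We have $H_\lin=\d\Gamma(h)+\Wick({\rm Re}(z|v\bar z))$ with $h$ selfadjoint and $v$ Hilbert-Schmidt. Such an operator implements its classical flow \cite{BD}, here that of $\Box u=0$. The characteristic speeds are $c_\pm$, so the statements hold for $H_\lin$.

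If $F=(u,v)$ is supported in $J$, then
\[
\e^{\i tH_I(p)}W(F)\e^{-\i tH_I(p)}=W(F)\e^{\i tH_I(p(\cdot+u)-p)}
\]
belongs to $\fA(J)$ and involves only $p|_J$. We conclude by Trotter's formula and the product approximation of $U_q$.
\end{proof}

\section{Decay of the local energy}\label{sec3}
We prove here that in a state of energy at most $E$, the energy near $[x_-,x_+]$ decays exponentially up to an error $o(E)$.

\subsection{The classical multiplier}
To two real functions $f_\pm$ we associate
\[
f=\tfrac12(f_++f_-),\qquad n=\tfrac12(c_-f_++c_+f_-),\qquad r_\pm=\beta'f_\pm-c_\pm f_\pm'.
\]

\begin{lemma}\label{mult}
There exist $f_\pm,\ell\in\coinf(I)$ and $c>0$ such that $f_\pm\geq0$, $f_\pm>0$ on $[x_-,x_+]$, and
\[
\tilde r_\pm:=r_\pm-cf_\pm\geq0,\qquad4\ell^2\leq\tilde r_+\tilde r_-,\qquad(ng)'-4\ell g\leq-cfg.
\]
\end{lemma}
\begin{proof}
We first obtain, on $[x_-,x_+]$, the strict inequalities
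\begin{equation}\label{strict}
(ng)'<2g\sqrt{r_+r_-},\qquad r_\pm>0,\qquad f_\pm>0.
\end{equation}
Start from $f_\pm=-c_\pm s$, where $s=\sinh(M(x-x_0))$ and $x_0=\frac12(x_-+x_+)$. Then $r_\pm=c_\pm^2s'$ and $ng=Gs$, with $G=g(1-\beta^2)$. The first inequality becomes $G's<Gs'$. In fixed neighborhoods of $x_\pm$ we have $G's<0\leq Gs'$. Elsewhere $G$ is bounded below and $s'>M|s|$, so the inequality holds for $M$ large.

At this stage $r_\pm$ vanishes only at $x_\mp$, where $\beta'>0$. Adding a small constant $\eta>0$ to $f_\pm$ adds $\eta\beta'$ to $r_\pm$. This gives the second inequality and preserves the first. It also gives $f_\pm(x_\mp)=\eta$. Adding $\pm M'c_\pm$ to $f_\pm$ changes neither $r_\pm$ nor $n$, and gives the third inequality for $M'$ large.

By continuity (\ref{strict}) holds on a compact interval $I'\subset I$ containing $[x_-,x_+]$ in its interior. With $\ell=(\frac12-\eta')\sqrt{r_+r_-}$ and $\eta',c$ small, the required inequalities hold on $I'$.

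Finally multiply $f_\pm$ and $\ell$ by a cutoff $\zeta\geq0$ supported in $I'$, equal to $1$ near $[x_-,x_+]$, with $\beta\zeta'\leq0$. On the support of $\zeta'$, the functions $c_\pm$ and $n$ have the sign of $\beta$. The additional terms $-c_\pm\zeta'f_\pm\geq0$ in $r_\pm$ and $\zeta'ng\leq0$ in $(ng)'$ therefore preserve the inequalities.
\end{proof}

The {\em local energy} is the $H_1$-bounded symmetric operator
\[
\cE=\Wick(e)+H_I(fP),\qquad e=e_+(f_+)+e_-(f_-).
\]

\subsection{High energy estimates}
For $E\gg1$ we set
\[
\Sigma_E=\{\psi\in\cD\ :\ \|\psi\|=1,\ \|H_1\psi\|\leq E\},\qquad\Lambda=E^8,
\]
and we write $\av X=(\psi|X\psi)$. The symbols $O$ and $o$ refer to $E\to\infty$ and are uniform for $\psi\in\Sigma_E$. By Prop.~\ref{second}, $\|H_0\psi\|+\|H_4\psi\|=O(E)$.

\begin{lemma}\label{unwick}
We have $\av{\int|\varphi_\Lambda|^4}=O(E)$. Let $p(x,\lambda,\lambda')$ have degree $\leq4$ and bounded coefficients, and let $Y$ be a real operator with $|Y_{kl}|\leq C_j\langle k-l\rangle^{-j}$ for all $j$, these bounds being uniform in $E$. Then
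\[
\av{\Wick\int p(x,\varphi,Y\varphi)}=\av{\int p(x,\varphi_\Lambda,Y\varphi_\Lambda)}+O(E^{1/2}\log E).
\]
The same holds with $2\Lambda$ in place of $\Lambda$. If $\deg p\leq2$, both sides are $O(E^{1/2}\log E)$.
\end{lemma}
\begin{proof}
By (\ref{Ntau}) and (\ref{tail}), inserting the cutoff in the Wick polynomial costs $O(\Lambda^{-1/4}E^2)=O(1)$. The first claim follows from $|\varphi_\Lambda|^4\leq Cg:\!|\varphi_\Lambda|^4\!:+\,C\log^2\Lambda$. Removing the Wick ordering costs $C\log\Lambda\,(\av{\|\varphi_\Lambda\|_2^2}+\log\Lambda)$, and $\av{\|\varphi_\Lambda\|_2^2}=O(E^{1/2})$ by the first claim.
\end{proof}

\begin{lemma}\label{garding}
Let $b$ be a real quadratic symbol depending on $E$, with pair kernel $v_0+v_1$, where $\|v_0\|=O(1)$ and $\|\epsilon^{-1/2}v_1\|_\HS^2=o(E)$. Suppose that for each $\delta>0$ there is $C_\delta$ such that, for $E$ large,
\[
b\geq-\delta(z|\epsilon z)-C_\delta\|\varphi\|_2^2.
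\]
Then $\av{\Wick(b)}\geq-o(E)$.
\end{lemma}
\begin{proof}
Fix $\delta$ and add $3\delta(z|\epsilon z)+C_\delta\|\varphi\|_2^2$ to $b$. This changes $\av{\Wick(b)}$ by at most $C\delta E+o(E)$, and $v_0$ by a bounded operator. Next remove $v_2=v_0-\one_\Lambda v_0\one_\Lambda$ from the pair kernel. This changes the symbol by $O(\Lambda^{-1/2})(z|\epsilon z)$, and the expectation by at most
\[
C\sum_{|k|>\Lambda}\|a_k\psi\|\,\|(N+1)^{1/2}\psi\|\leq C\Lambda^{-1/2}\|H_0\psi\|\,\|(N+1)^{1/2}\psi\|=o(1).
\]
We are left with a symbol $\tilde b=(z|hz)+{\rm Re}(z|v\bar z)\geq\delta(z|\epsilon z)$, for which $\|\epsilon^{-1/2}v\|_\HS^2=o(E)+O(\log\Lambda)$.

Varying the phase of $z$ gives $h\geq\delta\epsilon$ and $|(z|v\bar z)|\leq(z|hz)$. Since $v$ is symmetric, the latter means $v\bar h^{-1}v^*\leq h$. Normal ordering of $\sum_k\|(h^{1/2}a+h^{-1/2}va^*)_k\psi\|^2\geq0$ then gives the known bound (see \cite[Lemma 9]{NNS})
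\[
\Wick(\tilde b)\geq-\tfrac12\|h^{-1/2}v\|_\HS^2\geq-\delta^{-1}o(E).
\]
As $\delta$ is arbitrary, the lemma follows.
\end{proof}

\subsection{The virial operator}
Let $K$ be the integer part of $E^{2/5}$, and let $S$ be the Fej\'er multiplier $(1-|k|/K)_+$. It is the convolution with a positive approximate identity. We set
\[
d=\int\ell\,S\pi\cdot S\varphi\,\d x.
\]
The cutoff will produce errors of size $E^2K^{-3}$ and $K^2$. Both are $O(E^{4/5})$.

\begin{lemma}\label{virial}
We have $\av{\Wick(d)}=o(E)$ and
\[
\av{\i[H_I(P),\Wick(d)]}=-4\av{\int\ell g|\varphi_\Lambda|^4}+o(E).
\]
\end{lemma}
\begin{proof}
The first claim is Lemma~\ref{garding} for $\pm d$. For the second, set
\[
Y=\ell-S\ell S=(1-S)\ell+S\ell(1-S).
\]
By (\ref{wick}) the commutator has symbol $-\int\nabla_\lambda P(x,\varphi)\cdot(\ell\varphi-Y\varphi)$, plus a local polynomial of degree $\leq2$ with coefficients $O(\log K)$. By Lemma~\ref{unwick} and H\"older's inequality, it suffices to prove that $\av{\int|Y\varphi_\Lambda|^4}=o(E)$.

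The multiplier of $1-S$ is $\min(1,|k|/K)$. Hence
\[
\|Yu\|_\infty\leq CK^{-1/2}\|\epsilon u\|_2,\qquad\|Yu\|_2\leq CK^{-1}\|\epsilon u\|_2.
\]
Each component of $Y\varphi_\Lambda(x)$ has the form $a(h_x)+a^*(h_x)$, with $\|h_x\|^2=O(\log\Lambda)$. The two bounds above give
\[
\|\epsilon^{-1/2}h_x\|^2\leq CK^{-1},\qquad\int|h_x)(h_x|\,\d x\leq CK^{-2}\epsilon.
\]
Consequently
\[
\int\|a(h_x)^2\psi\|^2\d x\leq\frac CK\int\|H_0^{1/2}a(h_x)\psi\|^2\d x
\leq\frac C{K^3}\sum_k\epsilon_k\|H_0^{1/2}a_k\psi\|^2\leq\frac{CE^2}{K^3}.
\]
We conclude using $(a(h)+a^*(h))^4\leq C(a^*(h)^2a(h)^2+\|h\|^4)$.
\end{proof}

\subsection{The propagation estimate}
\begin{proposition}\label{decay}
There is a constant $C_1$ such that for each fixed $\tau>0$,
\[
(U(\tau)\psi|\cE U(\tau)\psi)\leq C_1\e^{-c\tau}E+o(E),
\]
uniformly for unit vectors $\psi\in\Dom H_1$ with $\|H_1\psi\|\leq E$.
\end{proposition}
\begin{proof}
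We first prove that on $\Sigma_E$
\begin{equation}\label{comm}
\av{\i[H,\cE+\Wick(d)]}\leq-c\av{\cE}+o(E).
\end{equation}
The double contractions in (\ref{wick}) are constants or local polynomials of degree $\leq2$, with coefficients $O(\log K)$. They contribute $o(E)$.

{\it Quadratic terms.} The flow of $H_\lin$ is
\[
\dot\varphi=\pi-\beta\varphi'-\jj V\varphi,\qquad\dot\pi=\varphi''-(\beta\pi)'-\jj V\pi,
\]
so that $\dot w_\pm=-(c_\pm w_\pm)'-\jj Vw_\pm\pm\jj V'\varphi$. Integrating by parts,
\begin{align*}
\dot e&=-e_+(r_+)-e_-(r_-)+\tfrac12\int V'(f_+w_+-f_-w_-)\cdot\jj\varphi,\\
\dot d&=\int\ell\,Sw_+\cdot Sw_-+\int\ell\,\big(S(\beta\pi)\cdot S\varphi'-S\pi\cdot S(\beta\varphi')\big)\\
&\quad+\int\ell'S(\beta\pi-\varphi')\cdot S\varphi-\int\ell\,\big(S(\jj V\pi)\cdot S\varphi+S\pi\cdot S(\jj V\varphi)\big).
\end{align*}
By Lemma~\ref{mult} and Jensen's inequality $|Sw|^2\leq S|w|^2$, the first integral in $\dot d$ is at most $e_+(S\tilde r_+)+e_-(S\tilde r_-)$. Moreover $S\tilde r_\pm\to\tilde r_\pm$ uniformly. The second integral is $o(1)(z|\epsilon z)$, because $\|[S,\beta]\|\to0$. Therefore
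\[
\dot e+\dot d+ce\leq o(1)(z|\epsilon z)+C(z|\epsilon z)^{1/2}\|\varphi\|_2.
\]

The pair kernel of $\dot e+ce$ is bounded, by Lemma~\ref{quad}. Each term of $\dot d$ has the form $\int\tilde\ell\,SL_1z\cdot SL_2z$, where $\tilde\ell$ is bounded and the $L_i$ are real linear maps with $L_i\epsilon^{-1/2}$ and $\epsilon^{-1/2}L_i$ bounded. The pair kernel $v_1$ of $\dot d$ thus satisfies
\[
\|\epsilon^{-1/2}v_1\|_\HS^2\leq C\|S\epsilon^{1/2}\|_\HS^2=O(K^2)=o(E).
\]
Lemma~\ref{garding} gives $\av{\Wick(\dot e+\dot d+ce)}\leq o(E)$.

{\it Interaction terms.} The operators $H_I(P)$ and $H_I(fP)$ commute, and $\nabla_\lambda P\cdot\jj\lambda=0$. Up to double contractions, the symbol of $\i[H_\lin,H_I(fP)]+\i[H_I(P),\Wick(e)]$ is
\[
\int\nabla_\lambda P\cdot\big(f(\pi-\beta\varphi')-\tfrac12f_+w_+-\tfrac12f_-w_-\big)
=-\int n\nabla_\lambda P\cdot\varphi'=\int(\p_x(nP))(x,\varphi).
\]
Add $\i[H_I(P),\Wick(d)]+cH_I(fP)$. By Lemmas~\ref{unwick}, \ref{virial} and \ref{mult}, the expectation of the sum is
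\[
\av{\int((ng)'-4\ell g+cfg)|\varphi_\Lambda|^4}+o(E)\leq o(E).
\]
This proves (\ref{comm}).

{\it Integration in time.} The forms in (\ref{comm}) are continuous on $\Dom H_1$, and $\cD$ is a core for $H_1$. By Prop.~\ref{dyn}, $\|H_1U(t)\psi\|\leq C_\tau E$ for $0\leq t\leq\tau$. We may therefore apply (\ref{comm}) and Lemma~\ref{virial} to $U(t)\psi$, with $2C_\tau E$ in place of $E$. The expectation $y(t)$ of $\cE+\Wick(d)$ satisfies $y'\leq-cy+o(E)$ and $y(0)\leq\|\cE H_1^{-1}\|E+o(E)$. Gronwall's lemma gives the result.
\end{proof}

\section{A Lyapunov estimate}\label{sec4}
The energy which has crossed the horizons is still counted by $H_1$. In this section we remove it without changing the state near $[x_-,x_+]$.

\subsection{Removing the field beyond the horizons}
Fix open intervals with $[x_-,x_+]\subset J\Subset J'\Subset\{f_+f_->0\}$. Let $\theta\in C^\infty(\TT;\rr)$ vanish on $J$ and equal $\pi/2$ outside a compact subset of $J'$. Set $\chi=\cos\theta$ and $\tilde\chi=\sin\theta$.

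On $\cH\otimes\cH$, consider the local charge operator with density $\theta$ for the rotations mixing the two copies of the field. By the proof of Lemma~\ref{quad}, this operator and its commutator with the total number operator are bounded relative to the latter. It therefore generates a unitary $R$ which preserves the domain of the total number operator and satisfies
\[
R^*(W(F)\otimes\one)R=W(\chi F)\otimes W(\tilde\chi F).
\]
Set $\cV\psi=R(\psi\otimes\Omega)$ and $\Phi(B)=\cV^*(B\otimes\one)\cV$. Then $\Phi(W(F))$ is a multiple of $W(\chi F)$, and
\begin{equation}\label{Phi}
\Phi=\hbox{id on }\fA(J),\qquad\Phi(B(\cH))\subset\fA(J'),\qquad\Phi(N^2)\leq C(N+1)^2.
\end{equation}
Normal positive maps are applied to unbounded positive operators by monotone limits.

\begin{lemma}\label{cut}
On $\Sigma_E$ we have $\av{\Phi(H_1^{1/2})}\leq C\max(\av{\cE},0)^{1/2}+o(E^{1/2})$.
\end{lemma}
\begin{proof}
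Consider the commuting positive operators
\begin{align*}
A&=\d\Gamma(\epsilon\one_\Lambda)+\int|\varphi_\Lambda|^4+\Lambda^{-1/4}\d\Gamma(\one_\Lambda)^2+\log^2\Lambda,\\
B&=\d\Gamma(\epsilon(1-\one_\Lambda))+\d\Gamma(1-\one_\Lambda)^2.
\end{align*}
By (\ref{Ntau}) and (\ref{tail}), $H_1\leq C(A+B)$ uniformly in $\Lambda$. Operator monotonicity of the square root gives
\begin{equation}\label{root}
H_1^{1/2}\leq CA^{1/2}+C\d\Gamma(\epsilon^{1/2}(1-\one_\Lambda))\leq CA^{1/2}+C\Lambda^{-1/2}\d\Gamma(\tilde\epsilon),
\end{equation}
where $\tilde\epsilon=\min(\epsilon,\Lambda^{1/2}\epsilon^{1/2})$.

{\it Kinetic energy.} With the notation (\ref{pq}), $z(\chi F)=\chi^{[+]}z+\chi^{[-]}\bar z$. Normal ordering gives
\[
\Phi(\d\Gamma(\tilde\epsilon))=\Wick(b)+\|\tilde\epsilon^{1/2}\chi^{[-]}\|_\HS^2+\|\tilde\epsilon^{1/2}\tilde\chi^{[-]}\|_\HS^2,\qquad b=\|\tilde\epsilon^{1/2}z(\chi F)\|^2.
\]
The operators $\epsilon\chi^{[-]}$ and $\epsilon\tilde\chi^{[-]}$ are bounded. So the constants are at most $C\sum\tilde\epsilon_k\epsilon_k^{-2}=O(\log\Lambda)$, and the pair kernel of $b$ is bounded uniformly in $\Lambda$. Moreover
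\[
b\leq\tfrac12\|\chi\pi\|_2^2+\tfrac12\|\epsilon\chi\varphi\|_2^2\leq Ce+C\|\varphi\|_2^2.
\]
By Lemma~\ref{garding},
\begin{equation}\label{kin}
\av{\Phi(\d\Gamma(\tilde\epsilon))}\leq C\av{\Wick(e)}+o(E)=O(E).
\end{equation}

{\it Potential energy.} Conjugation by $R$ turns $\varphi_\Lambda\otimes\one$ into $\one_\Lambda(\chi\varphi)\otimes\one+\one\otimes\one_\Lambda(\tilde\chi\varphi)$. The second term has fourth moment $O(\log^2\Lambda)$ in the vacuum. In the first we may replace $\varphi$ by $\varphi_{2\Lambda}$, since the difference is the field operator of a vector of norm $O(\Lambda^{-\infty})$. The projections $\one_\Lambda$ are uniformly bounded on $L^4(\TT)$, by the M.~Riesz theorem. Hence
\begin{equation}\label{pot}
\av{\Phi\Big(\int|\varphi_\Lambda|^4\Big)}\leq C\av{\int fg|\varphi_{2\Lambda}|^4}+o(E).
\end{equation}

Lemmas~\ref{unwick} and \ref{garding} give
\[
\av{\cE}=\av{\Wick(e)}+\av{\int fg|\varphi_{2\Lambda}|^4}+o(E),\qquad\av{\Wick(e)}\geq-o(E).
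\]
Together with (\ref{Phi}), (\ref{kin}) and (\ref{pot}), this yields $\av{\Phi(A)}\leq C\av{\cE}+o(E)$. The lemma follows from (\ref{root}), (\ref{kin}) and Jensen's inequality.
\end{proof}

\subsection{The transition operator}
We set $L=H_1^{1/4}$ and $T=\alpha_\tau\circ\Phi$. Thus $T(B)=\cV_1^*(B\otimes\one)\cV_1$, where $\cV_1=\cV U(\tau)$ is an isometry.

\begin{proposition}\label{lyap}
For $\tau$ large enough, $T$ maps $B(\cH)$ into $\fA(J)$, $T=\alpha_\tau$ on $\fA(J)$, and
\begin{equation}\label{FL}
T^n(L)\leq2^{-n}L+C,\quad n\geq0.
\end{equation}
\end{proposition}
\begin{proof}
The first two claims follow from (\ref{Phi}) and Prop.~\ref{caus}, once $J'_\tau\subset J$.

Lemma~\ref{cut} extends to vectors in $\Dom H_1$ by lower semicontinuity. We apply it to $U(\tau)\psi$ and use Prop.~\ref{decay}. For unit vectors in the range of $\one(H_1\leq E)$ we obtain
\[
\|(L\otimes\one)\cV_1\psi\|^2\leq C\e^{-c\tau/2}E^{1/2}+o(E^{1/2}),
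\]
with $C$ independent of $\tau$. Given $\eta>0$, we can therefore fix $\tau$, and then $C_\eta$, so that the operator $\tilde L=\eta L+C_\eta$ satisfies
\[
\|(L\otimes\one)\cV_1\one(\tilde L\leq r)\|\leq r\quad\hbox{for all }r>0.
\]
Let $\psi_j=\one(2^{j-1}<\tilde L\leq2^j)\psi$ and $\Pi_i=\one(2^i\leq L<2^{i+1})\otimes\one$. Then $\|\Pi_i\cV_1\psi_j\|\leq\min(1,2^{j-i})\|\psi_j\|$, so
\[
2^{i/2}\|\Pi_i\cV_1\psi\|\leq\sum_j2^{-|i-j|/2}\,2^{j/2}\|\psi_j\|.
\]
Young's inequality gives $T(L)\leq200\tilde L$. Taking $\eta=1/400$ and iterating proves (\ref{FL}).
\end{proof}

From now on $\tau$ is fixed.

\section{Faithfulness of stationary states}\label{sec5}
Throughout this section $\rho$ is a density matrix on $\cH$ such that
\begin{equation}\label{stat}
\rho(L)<\infty,\qquad\rho\circ\alpha_\tau=\rho\ \hbox{ on }\fM.
\end{equation}
Our goal is the following result.

\begin{proposition}\label{faith}
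If $B\in\fM$ and $\rho(B^*B)=0$, then $B=0$.
\end{proposition}

\subsection{Waves coming out of the horizons}
On $I^\pm=\{x\in I:\pm(x_\pm-x)>0\}$ choose functions $y_\pm,\vartheta_\pm$ with
\[
y_\pm'=1/c_\mp,\qquad\vartheta_\pm'=-V/c_\mp,
\]
where $y_\pm$ vanishes at the endpoint of $I^\pm$ other than $x_\pm$. Then $y_\pm\leq0$, and $\sigma_\pm=t-y_\pm(x)$ is the time at which the ray of speed $c_\mp$ through $(t,x)$ leaves $I$. A {\em wave from $x_\pm$} is a function
\begin{equation}\label{wave}
u(t,x)=R(x)\e^{\jj\vartheta_\pm(x)}b(\sigma_\pm),\qquad R\in\coinf(I;\rr),\ b\in\coinf(\rr;\rr^2),
\end{equation}
extended by zero outside $I^\pm$. We discuss waves from $x_-$ and drop the index on $y,\vartheta,\sigma$. The other case follows by reflection.

Set $D_\pm=D\pm\p_x$. We have $\Box=(D_-+\beta')D_++\jj V'$ and $D_+(\e^{\jj\vartheta}b(\sigma))=0$, while
$D_-(\e^{\jj\vartheta}b(\sigma))=2c_+^{-1}\e^{\jj\vartheta}(b'+\jj Vb)$. Hence
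\begin{equation}\label{boxu}
D_+u=c_+R'\e^{\jj\vartheta}b(\sigma),\qquad\Box u=\e^{\jj\vartheta}\big(2R'b'(\sigma)+\tilde R\,b(\sigma)\big),
\end{equation}
where $\tilde R(x)$ is a smooth bounded matrix independent of $b$.

The functions $y-\kappa_-^{-1}\log(x-x_-)$ and $\vartheta+V_-y$ are smooth up to $x_-$. As $s\to-\infty$, the function $u(s)$ is thus supported within a distance $O(\delta)$ of $x_-$, where $\delta=\e^{\kappa_-s}$.

To describe its limit, set for $h\in\coinf(\rr;\rr^2)$
\[
h_\delta(x)=h\Big(\frac{x-x_-}\delta\Big),\qquad F_\delta(h)=(h_\delta,-h_\delta'),\qquad
[h]^2=\frac1{2\pi}\int|k||\hat h(k)|^2\d k,
\]
where $\hat h(k)=\int\e^{\i k\xi}h(\xi)\d\xi$. By (\ref{boxu}), $Du+\p_xu$ is bounded, so its $L^2$ norm at time $s$ is $O(\delta^{1/2})$. It follows that
\begin{equation}\label{scal}
\big\|z\big((u(s),Du(s))-F_\delta(\e^{-\jj V_-s}h)\big)\big\|\to0,
\end{equation}
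where $h$ is supported in $\xi>0$ and is given by
\begin{equation}\label{prof}
h(\xi)=R(x_-)\e^{\jj(V_-\sigma+{\rm const})}b(\sigma),\qquad\sigma={\rm const}-\kappa_-^{-1}\log\xi.
\end{equation}

The symplectic products of the $F_\delta(h)$ do not depend on $\delta$. By Riemann sums, $\|z(F_\delta(h))\|\to[h]$, and $z(F_\delta(h))\to0$ weakly. Therefore
\begin{equation}\label{weak}
W(F_\delta(h))\to\e^{-[h]^2/2}\one\quad\hbox{weakly as }\delta\to0.
\end{equation}
The limit is the vacuum functional of the two-component chiral current, as in \cite{FH,KW}.

\begin{lemma}\label{RS}
Let $u$ be a wave, $s_n\to-\infty$, and $B_n$ a bounded sequence in $\fM$. If $\psi\in\cH$ and $B_n\psi\to0$, then $B_nW_u(s_n)\psi\to0$.
\end{lemma}
\begin{proof}
Passing to subsequences, we may assume that $\e^{-\jj V_-s_n}$ converges. By (\ref{scal}) we may then replace $W_u(s_n)$ by $W(F_{\delta_n}(h))$ for a fixed $h$.

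Let $W^{\rm ch}$ and $\Omega^{\rm ch}$ be the Weyl operators and the vacuum of the chiral current. By the Reeh-Schlieder theorem, the vectors $W^{\rm ch}(h')\Omega^{\rm ch}$ with $h'$ supported in $\xi<0$ are total. Given $\eta>0$, choose a finite combination $\sum c_iW^{\rm ch}(h_i)\Omega^{\rm ch}$ of them within $\eta$ of $W^{\rm ch}(h)\Omega^{\rm ch}$. The Weyl relations and (\ref{weak}) give
\[
\lim_n\Big\|W(F_{\delta_n}(h))\psi-\sum c_iW(F_{\delta_n}(h_i))\psi\Big\|\leq\eta\|\psi\|.
\]
The data $F_{\delta_n}(h_i)$ are supported behind the horizon, so their Weyl operators commute with $B_n$. Hence $\limsup\|B_nW_u(s_n)\psi\|\leq\eta\|\psi\|\sup\|B_n\|$.
\end{proof}

\subsection{Perturbations switched on in the remote past}
Let $\kappa=\min(\kappa_-,\kappa_+)$. Let $\cP$ be the space of perturbations defined for $t\leq0$ for which
\[
\|q\|_\cP:=\sup_{t\leq0}\e^{-\kappa t/4}|q(t)|_4<\infty.
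\]
If $q\in\cP$ and $u$ is a wave, then $q^u\in\cP$, by (\ref{boxu}) and the support property of $u$.

For $s\leq t\leq\min(s+\tau,0)$, Lemma~\ref{nelson} and (\ref{duh}) give
\[
\|(U_q(t,s)-U(t-s))H_1^{-1}\|\leq C\|q\|_\cP\,\e^{\kappa s/4}.
\]
Interpolating with the trivial bound $2$ for the difference of two unitaries, we get
\begin{equation}\label{past}
\|(U_q(t,s)-U(t-s))L^{-1/2}\|\leq C\|q\|_\cP^{1/8}\e^{\kappa s/32}.
\end{equation}
For $B\in\fM$ set $\gamma_n^q(B)=U_q(0,-n\tau)^*BU_q(0,-n\tau)$. It belongs to $\fM$ by Prop.~\ref{caus}.

\begin{lemma}\label{driven}
Let $B\in\fM$ and $q\in\cP$.
\begin{enumerate}
\item The limit $\rho_q(B)=\lim_n\rho(\gamma_n^q(B))$ exists. It depends only on $q|_J$, modulo terms independent of $\lambda$.
\item Let $q_k$ be bounded in $\cP$, and suppose that for each $t$ the coefficients of $q_k(t)$ converge weakly in $L^2(\TT)$ to those of $q(t)$. Then $\rho_{q_k}(B)\to\rho_q(B)$.
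\item Let $u$ be a wave (\ref{wave}) with $b$ supported in $]-\infty,0[$. If $\rho_q(B^*B)=0$, then $\rho_{q^u}(B^*B)=0$.
\end{enumerate}
\end{lemma}
\begin{proof}
By (\ref{stat}), $\rho(\gamma_n^q(B))=\rho(\alpha_\tau\gamma_n^q(B))$. So (\ref{past}) gives
\[
|\rho(\gamma_{n+1}^q(B))-\rho(\gamma_n^q(B))|\leq C\rho(L)^{1/2}\|B\|\,\|q\|_\cP^{1/8}\e^{-\kappa n\tau/32}.
\]
With Prop.~\ref{caus} this proves (1). It also reduces (2) to the strong convergence $U_{q_k}(0,s)\to U_q(0,s)$ for fixed $s$.

By (\ref{tail}), the kernels of $H_I(q_k(t)-q(t))$ tend to zero in $\ell^2$. These operators thus tend to zero strongly on $\cD$, and then on $\Dom H_1$ by Lemma~\ref{nelson}. Now (\ref{duh}) and dominated convergence prove (2).

In (3) we have $W_u(0)=\one$. By (\ref{conj}),
\[
\gamma_n^{q^u}(B)=W_u(-n\tau)^*\gamma_n^q(B)W_u(-n\tau).
\]
Write $\rho=\sum\rho_i|\psi_i)(\psi_i|$ with $\rho_i>0$. The hypothesis gives $\gamma_n^q(B)\psi_i\to0$ for each $i$. We conclude by Lemma~\ref{RS} and dominated convergence.
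\end{proof}

\subsection{Proof of Prop.~\ref{faith}}
Call a smooth $\rr^2$-valued function $f(t,x)$ a {\em null source} if $q=f\cdot\lambda$ belongs to $\cP$ and $\rho_q(B^*B)=0$. By assumption, $0$ is a null source. Set
\[
M_\pm=\{(t,x)\in\rr\times I^\pm:\sigma_\pm<0\}.
\]

\medskip
{\it Step 1: if $f_0$ is a null source, so is every element of $f_0+\coinf(M_\pm;\rr^2)$.}
\medskip

We treat $M_-$. Let $r(x)$ be a primitive of $g$, and let $\zeta\in\coinf(I)$ equal $1$ on $J$. Consider the vector spaces
\[
\cF_n=\Big\{\zeta g\,\e^{\jj\vartheta}\sum_{i<n}r^ib_i(\sigma)\ :\ b_i\in\coinf(]-\infty,0[;\rr^2)\Big\},\qquad\cF_0=\{0\}.
\]
We show by induction that $f_0+\cF_n$ consists of null sources. Assume this for $n$, and let $\cK$ be the set of all $f$ such that $f+\cF_n$ consists of null sources. Then $f_0\in\cK$ and $\cK+\cF_n=\cK$.

Let $f\in\cK$. Let $u=\zeta R_0(r)\e^{\jj\vartheta}b(\sigma)$, where $R_0$ is a real polynomial of degree $\leq n$ and $b\in\coinf(]-\infty,0[;\rr^2)$. Let $w$ be a smooth real periodic function, and denote the mean of $w^j$ by $m_j$. We choose $w$ with $m_1=0$ and $m_3=1$, and set $u_k=w(k\sigma)u$. By (\ref{boxu}), for $x\in J$,
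\[
\Box u_k=f_k+w(k\sigma)\e^{\jj\vartheta}\tilde R\,b(\sigma)\quad\hbox{with }f_k\in\cF_n.
\]
The term $f_k$ is of size $k$, but it can be cancelled, because $f-f_k$ is a null source. Applying Lemma~\ref{driven} (3) and (1) to $(f-f_k)\cdot\lambda$ and $u_k$, we obtain $\rho_{q_k}(B^*B)=0$ for
\[
q_k=P(\lambda+u_k)-P(\lambda)+\big(f+w(k\sigma)\e^{\jj\vartheta}\tilde R\,b(\sigma)\big)\cdot\lambda.
\]
The $q_k$ are bounded in $\cP$. Since $\p_x\sigma\neq0$, their coefficients converge weakly at each time. Modulo terms independent of $\lambda$, the limit is
\[
q=\tfrac12m_2\,u\cdot\nabla_\lambda^2P(\lambda)u+(f+4g|u|^2u)\cdot\lambda.
\]
By Lemma~\ref{driven} (2), $\rho_q(B^*B)=0$. Taking for $w$ a high narrow bump minus its mean, we can let $m_2\to0$ while keeping $m_3=1$. So $f+4g|u|^2u$ is a null source.

This holds for every $f\in\cK$, and $\cK+\cF_n=\cK$. Hence $\cK$ is stable under addition of $4g|u|^2u$, and therefore of any real linear combination of such terms. On $J$ we have
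\[
g|u|^2u=g\,\e^{\jj\vartheta}R_0(r)^3(|b|^2b)(\sigma).
\]
By polarization, the cubes $R_0^3$ span all polynomials of degree $\leq3n$, and the functions $|b|^2b$ span $\coinf(]-\infty,0[;\rr^2)$. Thus $f_0+\cF_{n+1}\subset\cK$, which completes the induction.

Finally $r$ is strictly increasing. By the Weierstrass theorem in the coordinates $(\sigma,r)$, every $\zeta f$ with $f\in\coinf(M_-;\rr^2)$ is a uniform limit of elements of $\bigcup\cF_n$ supported in a fixed compact range of $\sigma$. Lemma~\ref{driven} (2) and (1) finish Step 1.

\medskip
{\it Step 2: conclusion.}
\medskip

Fix $s=-n\tau$ so negative that $]s,s+1[\times I\subset M_-\cup M_+$. By Step 1 and a partition of unity, every $f\in\coinf(]s,s+1[\times I;\rr^2)$ is a null source. For $q=f\cdot\lambda$, (\ref{stat}) gives $\rho_q=\rho\circ\gamma_n^q$. Let $\psi$ be an eigenvector of $\rho$ with non-zero eigenvalue. Then
\begin{equation}\label{kill}
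BU_{f\cdot\lambda}(0,s)\psi=0.
\end{equation}

Let $F=(\varphi_0,\pi_0)$ be smooth data supported in $I$, and let $0<\eta<1$. Choose a smooth function $\zeta_1$ equal to $0$ near $0$ and to $1$ near $1$. For $s\leq t\leq s+\eta$ set
\[
u=\zeta_1\Big(\frac{t-s}\eta\Big)\big(\varphi_0+(t-s-\eta)(\pi_0-\beta\varphi_0'-\jj V\varphi_0)\big).
\]
This function is bounded uniformly in $\eta$, and $W_u(s)=\one$, $W_u(s+\eta)=W(F)$. By (\ref{duh}) and approximation, (\ref{kill}) also holds for the source $f=-\one_{[s,s+\eta]}\Box u$. By (\ref{conj}) it reads
\[
BU(-s-\eta)W(F)U_{q_\eta}(s+\eta,s)\psi=0,\qquad q_\eta=P(\lambda+u)-P(\lambda).
\]
The coefficients of $q_\eta$ are uniformly bounded, so $U_{q_\eta}(s+\eta,s)\to\one$ strongly as $\eta\to0$, by (\ref{duh}). Thus $\alpha_{-s}(B)W(F)\psi=0$.

Since $\alpha_{-s}(B)\in\fM$ commutes with the Weyl operators supported outside $[x_-,x_+]$, this identity extends to all smooth $F$ on $\TT$. The Fock representation is irreducible, so $\alpha_{-s}(B)=0$. Hence $B=0$. \qed

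\section{The Unruh state and the Hawking effect}\label{sec6}
We can now state and prove the main results. The only assumptions are that $\beta,V,\mu,g$ are smooth and real, that $g>0$, and that (\ref{hyp}) holds.

\subsection{Relaxation to the Unruh state}
\begin{theorem}\label{main}
There is a normal state $\omega$ on $\fA(I)$ with the following properties.
\begin{enumerate}
\item $\omega$ is the unique normal state such that $\omega\circ\alpha_t=\omega$ for all $t\geq0$.
\item For every normal state $\rho$ on $\fA(I)$, $\|\rho\circ\alpha_t-\omega\|\to0$ as $t\to+\infty$.
\item There are constants $C,\gamma>0$ such that for every density matrix $\rho$ on $\cH$,
\[
|\rho(\alpha_t(B))-\omega(B)|\leq C\e^{-\gamma t}\rho\big((H_0+1)^{1/2}\big)\|B\|,\quad B\in\fA(I),\ t\geq0.
\]
\item $\omega$ is faithful on $\fM$ and invariant under the gauge transformations $\phi\mapsto\e^{\i\theta}\phi$, $\theta\in\rr$.
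\end{enumerate}
\end{theorem}
\begin{proof}
{\it Quasi-compactness.} Let $\fX$ be the Banach space of operators $L^{-1/2}XL^{-1/2}$, with $X$ trace class, normed by $\|X\|_1$. It is dense in the trace class. Let $T_*$ be the predual of $T$. Write $T^n(B)=\cV_n^*(B\otimes\one)\cV_n$ with $\cV_n$ isometric. In terms of $X$, the map $T_*^n$ is the partial trace
\[
X\mapsto{\rm Tr}_2\,K_nXK_n^*,\qquad K_n=(L^{1/2}\otimes\one)\cV_nL^{-1/2}.
\]
By (\ref{FL}), $K_n^*K_n\leq2^{-n}+CL^{-1}$. So $T_*$ is power bounded on $\fX$.

As $L^{-1}$ is compact, there is a finite rank projection $\Pi$, depending on $n$, with $\|K_n(1-\Pi)\|^2\leq2^{1-n}$. Replacing $X$ by $\Pi X\Pi$ shows that $T_*^n$ is within $C2^{-n/2}$ of a finite rank operator. The Yosida-Kakutani theorem \cite{YK} applies to any power bounded operator having a power at distance less than $1$ from a compact operator. It gives
\begin{equation}\label{YK}
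T_*^n=\sum_j\nu_j^n\Pi_j+O(\e^{-\gamma n\tau})\quad\hbox{in }B(\fX)
\end{equation}
for some $\gamma>0$. The sum runs over the finitely many eigenvalues of modulus one, and the spectral projections $\Pi_j$ have finite rank. Since $T(\one)=\one$, we may take $\nu_1=1$.

The projection $\Pi_1$ is a limit of Ces\`aro means. It therefore maps density matrices in $\fX$ to $T_*$-invariant density matrices. These satisfy (\ref{stat}), by Prop.~\ref{lyap}.

\smallskip
{\it Eigenoperators.} Let $\cN\subset B(\cH)$ be the span of the eigenvectors of $T$ with eigenvalues of modulus one. As $B(\cH)$ embeds in $\fX^*$, (\ref{YK}) shows that $\dim\cN<\infty$. By Prop.~\ref{lyap}, $\cN$ is spanned by the eigenvectors of $\alpha_\tau$ in $\fA(J)$. It is thus a unital $*$-algebra, and $\cN\subset\bigcap_n\alpha_{n\tau}(\fA(J))\subset\fM$. We claim that $\cN=\cc\one$.

The maps $\alpha_t$, $t\geq0$, preserve $\cN$ and form a continuous semigroup of automorphisms of this finite-dimensional $C^*$-algebra. They are therefore generated by a selfadjoint element of $\cN$. If $\cN\neq\cc\one$, there is a projection $p\in\cN$, different from $0$ and $\one$, which commutes with this element. Then $T(p)=p$.

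Choose unit vectors $\psi_k\in\cD$ converging to a vector in the range of $p$, and set $\rho_k=\Pi_1|\psi_k)(\psi_k|$. Then $\rho_k(p)=(\psi_k|p\psi_k)\to1$. The range of $\Pi_1$ is finite-dimensional, so a subsequence converges to a density matrix $\rho$ satisfying (\ref{stat}) and $\rho(\one-p)=0$. Prop.~\ref{faith} gives $p=\one$, a contradiction. This proves the claim.

\smallskip
{\it Convergence.} For $B\in B(\cH)$, the functional $\Pi_j^*B$ is the limit of the Ces\`aro means of $\nu_j^{-n}T^n(B)$. These means are bounded by $\|B\|$, so $\Pi_j^*B$ is a bounded eigenoperator of $T$, and hence a scalar. It follows that only $j=1$ occurs in (\ref{YK}), and that $\Pi_1\rho=({\rm Tr}\rho)\rho_\infty$ for a single density matrix $\rho_\infty\in\fX$. Thus, for every density matrix $\rho$,
\[
|\rho(\alpha_{n\tau}(B))-\rho_\infty(B)|\leq C\e^{-\gamma n\tau}\rho(L)\|B\|,\quad B\in\fA(J).
\]
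By density, $\rho\circ\alpha_{n\tau}\to\rho_\infty$ in norm for every normal state $\rho$ on $\fA(J)$. The states $\rho_\infty\circ\alpha_t$, $t\geq0$, are normal and $\alpha_\tau$-invariant on $\fA(J)$, so they all equal $\rho_\infty$ there.

Fix $t_0$ with $I_{t_0}\subset J$, and set $\omega=\rho_\infty\circ\alpha_{t_0}$ on $\fA(I)$. This state is invariant. Write $t=n\tau+t'$ with $t_0\leq t'<t_0+\tau$, and apply the above to $\alpha_{t'}(B)$. This proves (2), and hence (1). It also proves (3), because $H_1\leq C(H_0+1)^2$ by (\ref{Ntau}), so that $L\leq C(H_0+1)^{1/2}$.

Faithfulness is Prop.~\ref{faith}. The gauge transformations preserve $\fA(I)$ and commute with $\alpha_t$, so they fix $\omega$ by uniqueness.
\end{proof}

\subsection{Asymptotic fields and Hawking radiation}
The observables of the spacetime $\rr\times I$ form the $C^*$-algebra generated by the algebras $\alpha_t(\fA(I))$, $t\in\rr$, which increase as $t\to-\infty$. The state $\omega$ has a unique invariant extension to this algebra. Let $(\cH_\omega,\pi_\omega,\Omega_\omega)$ be its GNS triple.

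For $b_\pm\in\coinf(\rr;\cc)$, identified with $\rr^2$-valued functions, set
\[
u=\zeta\e^{\jj\vartheta_-}b_-(\sigma_-)+\zeta\e^{\jj\vartheta_+}b_+(\sigma_+),\qquad
\hat b_\pm(\nu)=\int\e^{\i\nu\sigma}b_\pm(\sigma)\d\sigma,
\]
where $\zeta\in\coinf(I)$ equals $1$ on $J$. As $s\to-\infty$, the observable $\alpha_s(W_u(s))$ tests the radiation coming out of the two horizons.

\begin{theorem}[Hawking effect]\label{hawking}
The limit
\[
\Psi(b_-,b_+)=\lim_{s\to-\infty}\pi_\omega\big(\alpha_s(W_u(s))\big)\Omega_\omega
\]
exists in norm, and
\[
(\Omega_\omega|\Psi(b_-,b_+))=\prod_\pm\exp\Big(-\frac1{4\pi}\int_\rr(\nu-V_\pm)\coth\frac{\pi(\nu-V_\pm)}{\kappa_\pm}\,|\hat b_\pm(\nu)|^2\d\nu\Big).
\]
The right hand side is the generating functional of two independent thermal quasi-free states, with temperatures $\kappa_\pm/2\pi$ and chemical potentials $V_\pm$.
\end{theorem}
\begin{proof}
Let $q\in\cP$ be the perturbation obtained by applying (\ref{qu}) to $0$ and $u$. For $s$ very negative and $s\leq t\leq s+\tau$, the operator
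\[
X=\alpha_{t-s}(W_u(t))-W_u(s)
\]
belongs to $\fM$. By (\ref{conj}),
\[
X=U(t-s)^*W_u(t)\big(U(t-s)-U_q(t,s)\big).
\]
Stationarity and (\ref{past}) give
\[
\|\pi_\omega(\alpha_s(X))\Omega_\omega\|^2=\rho_\infty(X^*X)\leq C\rho_\infty(L)\e^{\kappa s/16}.
\]
Summing over time intervals of length $\tau$ proves the existence of the limit.

By stationarity again, $(\Omega_\omega|\Psi)=\lim\rho_\infty(W_u(s))$. The one-particle vectors of the two waves are asymptotically orthogonal, since the waves concentrate at different points and the kernels of $\epsilon^{\pm1}$ are smooth off the diagonal. By (\ref{scal}) and the argument for (\ref{weak}), the limit is $\exp(-\frac12[h_-]^2-\frac12[h_+]^2)$, where $h_\pm$ are the profiles (\ref{prof}).

Under the change of variable $\xi=C\e^{-\kappa_\pm\sigma}$, the kernel $-\pi^{-1}(\xi-\xi')^{-2}$ of $[\,\cdot\,]^2$ becomes
\[
-\frac{\kappa_\pm^2}{4\pi\sinh^2(\kappa_\pm(\sigma-\sigma')/2)},
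\]
both kernels being understood as finite parts. Its Fourier transform is $\nu\coth(\pi\nu/\kappa_\pm)$. The factor $\e^{\jj V_\pm\sigma}$ in (\ref{prof}) shifts the frequency by $V_\pm$, which gives the stated formula.
\end{proof}

\end{document}
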